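\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}[section]
\newtheorem{assumptions}{Assumptions}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Prob}{P}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bu}{\mathbf{u}}

\title{A shooting method to fast-forward metastable Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether short simulations of a metastable Markov chain can determine its
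behavior over exponentially long times. We assume the chain is reversible up to a
momentum flip, and its state space is divided into bins that mix rapidly inside and
communicate with their neighbors. We obtain three results. First, a black-box
algorithm samples the chain's distribution at any time $t$, to any accuracy in total
variation, at a polynomial simulation cost that depends on neither $t$ nor the
relaxation time. The algorithm also computes first passage time distributions,
committors, and the largest mean first passage time. Second, the Markov state model
behind the algorithm is accurate at all large times, even though the bins need not be
metastable or Markovian. Third, no unbiased splitting method has this guarantee, and
without time-reversal symmetry no black-box algorithm has it.
\end{abstract}

\section{Introduction}

Many Markov chains in statistics and molecular simulation are metastable. They explore
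one region of the state space quickly, but they move to other regions only after
waiting times that grow exponentially with the height of an energy barrier. Rare event
probabilities, committors, and mean first passage times (MFPTs) all depend on these
long waiting times, which puts them beyond the reach of direct Markov chain Monte Carlo
(MCMC).

Weighted ensemble (WE) \cite{HK} is a leading remedy. It divides the state space into
bins, and it splits and kills weighted particles to keep the unlikely bins populated.
Webber, Aristoff, and Simpson \cite{WAS} proved under mild conditions that WE is the
only splitting method whose time averages are consistent. They also identified the
smallest variance that WE can attain as the run time $T$ tends to infinity. This
variance can be exponentially smaller than the variance of MCMC.

However, the limit $T\to\infty$ hides a second cost. A splitting method has the same
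expectation as the chain it simulates \cite{ZJZ,WAS}, so it reaches steady state no
sooner than the chain does, however many particles are used. When WE is used to compute
an MFPT, which is its main application \cite{ACSWZ}, one long-lived intermediate state
can make the required run time exponential. Practitioners therefore estimate transition
rates between bins from short trajectories and use these rates to reweight or
extrapolate. Steady-state WE \cite{BZZ}, nonequilibrium umbrella sampling \cite{WBD},
and Markov state models (MSMs) \cite{SNS,AWZ} all follow this pattern. The difficulty
is that the sequence of bins is not a Markov chain, and a small error per step might
accumulate over exponentially many steps.

Existing theory covers separate parts of this problem. For equilibrium averages, Lee,
Santana-Gijzen, and Weare \cite{LSW} recently proved polynomial relative error bounds
for umbrella sampling, assuming rapid mixing once a collective variable is fixed. For
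kinetics, Cheng and Weare \cite{CW} showed that short trajectories give MFPTs and
committors with polynomial relative variance. Their bound treats every state as its own
bin and is polynomial in the number of states, and they leave the extension beyond this
tabular setting open. For coarse bins, there are time-uniform bounds on the bias of an
exactly known reduced model. These are stated in terms of the projection error of the
slow eigenfunctions \cite{SNS} or the scale separation of the dynamics \cite{LL,HS},
and they do not address the cost of learning the model. To our knowledge, no earlier
theorem bounds the total cost of computing long-time kinetics from coarse bins in high
dimensions.

In this work, we ask: if the bins are good enough to compute equilibrium averages, are
they good enough to compute the dynamics on every timescale? We prove that the answer
is yes for chains with time-reversal symmetry and no in general.

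\subsection{Simulation at every timescale}

Our main result is Theorem \ref{thm:main}. Suppose there are $B$ bins, the chain has
spectral gap $\gamma$ inside each bin, and it steps into each neighboring bin with
probability at least $p$. Suppose also that the starting distributions have density at
most $M$ with respect to equilibrium. Then, up to logarithmic factors,
\begin{equation}\label{eq:cost}
  \frac{B^7 \log^2 M}{p\,\gamma^2 \epsilon^6}
\end{equation}
steps of the chain suffice to sample its distribution at \emph{any} time $t$, with
error $\epsilon$ in total variation on the full state space. The same cost covers the
distribution of the first passage time to a union of bins. The dimension enters only
through the parameters in \eqref{eq:cost}. In typical examples these parameters are
polynomial while the relaxation time is exponential.

The algorithm shoots short trajectories forward and backward in time from every bin,
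and it weights each trajectory by the least likely bins that it visits. Two-sided
shooting with reweighting comes from transition path sampling \cite{Hummer}. Closely
related path weights were used to sparsify powers of an explicitly given random walk
matrix \cite{CCLPT}, building on effective resistance sampling \cite{SS}. Our
contribution is the guarantee for a hidden, high-dimensional chain.

\subsection{Error bounds for Markov state models}

The standard justification for an MSM requires a lag time that is much longer than the
relaxation time within a bin and much shorter than the exit time from it. As Aristoff,
Webber, and Zuckerman point out \cite{AWZ}, these requirements may be incompatible.
Theorem \ref{thm:bias} shows that long-time accuracy needs only the first one. With an
exponentially distributed lag of mean $\tau$, the bias at all large times is of order
$\sqrt{\log M/(\gamma\tau)}$, up to a logarithmic factor, even if the chain leaves
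each bin in a single step.

The proof charges the modeling error to the entropy that the chain dissipates, an idea
from \cite{LL} that also appears in \cite{LMRRW}. We combine it with a resolvent test
function, as in \cite{LMS}, and a bound on quadratic variation. Theorem
\ref{thm:stable} then controls the sampling error at all times through effective
resistances.

\subsection{Limits and examples}

Two lower bounds explain why the algorithm takes this form. Splitting alone cannot
shorten the relaxation time (Proposition \ref{prop:split}). Moreover, if time-reversal
symmetry is dropped while all the other assumptions are kept, every black-box algorithm
needs exponentially many steps (Proposition \ref{prop:nonrev}).

We verify the assumptions for two families of models. The first consists of
high-dimensional systems that mix rapidly once a few coordinates are frozen. The second
is the random field Curie--Weiss model, whose dynamics can therefore be sampled at time
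$t$, at any temperature, in time polynomial in the number of spins and $\log t$.

\subsection{Outline for the paper}

Section \ref{sec:main} states the algorithm, the main theorem, and the lower bounds.
Section \ref{sec:error} states the bounds on bias and sampling error. Section
\ref{sec:proofs} contains the proofs, Section \ref{sec:examples} treats the examples,
and Section \ref{sec:conclusion} concludes.

\section{Fast-forwarding a metastable chain}\label{sec:main}

This section defines the setting and presents the main results, with proofs postponed
to Section \ref{sec:proofs}. We write $\|f\|$ for the supremum norm of a function,
$\|\nu\|=\sup_{\|f\|\le 1}|\nu(f)|$ for the total variation norm of a measure, and
$\|\cdot\|_2$ for the norm in $L^2(\mu)$. The constants in $O(\cdot)$ are universal
unless stated otherwise.

\subsection{Definitions of the dynamics and the shooting method}

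Let $K$ be a Markov kernel on a standard Borel space, with invariant distribution
$\mu$. Let $Z_0,Z_1,\dots$ be the stationary chain, and define the Dirichlet form
\[
  \cE(g)=\mu\big(g\,(I-K)g\big)=\tfrac12\E|g(Z_1)-g(Z_0)|^2 .
\]
The state space is partitioned into $B\ge2$ bins. Bin $u$ has weight $w_u=\mu(u)>0$ and
local equilibrium $\mu^u=\mu(\,\cdot\mid u)$.

\begin{assumptions}\label{ass}
There are known constants $\gamma,p\in(0,1]$ and $M<\infty$ such that the following
hold.
\begin{enumerate}
\item[(A1)] \emph{Time reversal.} There is a measurable involution $x\mapsto\bar x$
that maps each bin to itself, such that $(Z_0,Z_1)$ and $(\bar Z_1,\bar Z_0)$ have the
same law.
\item[(A2)] \emph{Local mixing.} For every bin $u$ and every $g\in L^2(\mu)$,
\[
  \gamma\, w_u\Var_{\mu^u}[g]\le
  \tfrac12\E\big[\,|g(Z_1)-g(Z_0)|^2\,;\ Z_0,Z_1\in u\big].
\]
\item[(A3)] \emph{Overlap.} There is a known connected graph on the bins such that, for
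$u\neq v$, we have $\mu^uK(v)\ge p$ if $u,v$ are neighbors and $\mu^uK(v)=0$ otherwise.
\item[(A4)] \emph{Starting points.} For each bin, we can sample from some distribution
on that bin whose density with respect to $\mu$ is at most $M$.
\end{enumerate}
\end{assumptions}

Assumption (A1) covers reversible chains, with $\bar x=x$. It also covers underdamped
Langevin dynamics, with $\bar x$ the momentum flip and bins defined by positions. It
lets us simulate the time-reversed kernel $K^*$ by flipping, taking a step of $K$, and
flipping again. Assumption (A2) is the usual hypothesis of Markov chain decomposition
\cite{MR}. Remark \ref{rem:jumps} relaxes (A3) to allow rare long jumps. On a finite
state space, (A4) just asks for one state in each bin, with $M=1/\min_x\mu(x)$. In all
cases, (A4) implies $w_u\ge1/M$. We set
\begin{equation}\label{eq:H}
  H=\log\frac{7BM^2}{\gamma p}.
\end{equation}

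Our algorithm can draw a step from $K(x,\cdot)$, flip a state, read its bin, and draw
starting points. It has no access to densities. We measure cost by the number of steps
of $K$, which bounds the number of the other operations up to a constant.

The process we wish to simulate takes steps of $K$ at the times of a unit-rate Poisson
clock. To include first passage problems, we fix a set $S$ of \emph{sink} bins, which
may be empty, and let $D\neq\emptyset$ denote the remaining bins. The process stops at
the time $T_S$ when it enters a sink, and from then on we record only which sink it
entered. Thus each $v\in S$ becomes an absorbing point, and in the stopped process
$\mu^v$ means the mass at that point. Let $\cL$ be the generator of the stopped process
and let $P_t=e^{t\cL}$.

Let $\Pi$ be the kernel that replaces a state in bin $u$ by a sample from $\mu^u$. We
identify a vector $\nu$ indexed by bins with the measure $\sum_u\nu(u)\mu^u$, and we
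call a function that is constant on each bin a \emph{bin function}. For a lag
$\tau\ge1$, the kernel
\[
  R=(I-\tau\cL)^{-1}
\]
runs the stopped process for an exponential time with mean $\tau$. The number of steps
in this time is a geometric variable $N_\tau$, with
$\Prob\{N_\tau=k\}=q(1-q)^k$ for $k\ge0$ and $q=1/(1+\tau)$. Its mean is $\tau$.

\begin{alg}[Shooting method]\label{alg}
Choose a lag $\tau$, a sample size $n$, and a failure probability $\beta$.
\begin{enumerate}
\item \emph{Local sampling.} Each time a sample from $\mu^u$ is needed below, draw a
fresh starting point in $u$ and run the following chain for time
$\gamma^{-1}\log(4nBM/\beta)$. At unit rate, propose a step of $K$ or $K^*$ with equal
probabilities, and reject the step if it leaves $u$.
\item \emph{Weights.} For each bin $u$, take one step from each of $n$ local samples,
and let $\hat K(u,v)$ be the fraction that land in $v$. Find the probability vector
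$\hat w$ with $\hat w_u\hat K(u,v)=\hat w_v\hat K(v,u)$ on the edges of a fixed
spanning tree. Report failure if one of these fractions is zero.
\item \emph{Shooting.} For each bin, including the sinks, repeat the following $n$
times. Draw a local sample $x$. Run the unstopped chain from $x$ and from $\bar x$,
independently, for two independent copies of $N_\tau$ steps. Reverse the second
trajectory and join the two at their common starting bin. Give the resulting sequence
of bins $\bu=(u_0,\dots,u_k)$ the weight
\[
  \hat W(\bu)=\Big(\sum\nolimits_{j=0}^k 1/\hat w_{u_j}\Big)^{-1}.
\]
\item \emph{Rates.} Let $J_{uv}(\bu)$ indicate that $\bu$ starts in $u$ and, when
stopped at its first sink, ends in $v$. For $u\in D$ and $v\ne u$, let
$I_{uv}=(J_{uv}+J_{vu})/2$ if $v\in D$ and $I_{uv}=J_{uv}$ if $v\in S$. Summing over
all $nB$ sequences, set
\begin{equation}\label{eq:Fhat}
  \hat F(u,v)=\frac{1+1/\tau}{n}\sum_{\bu}\hat W(\bu)I_{uv}(\bu),
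  \qquad \hat G(u,v)=\frac{\hat F(u,v)}{\hat w_u}.
\end{equation}
Return the $B\times B$ generator $\hat G$ with these jump rates and absorbing sinks.
\end{enumerate}
\end{alg}

\subsection{Accuracy at every timescale}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Under Assumptions
\ref{ass}, let $\epsilon,\beta\in(0,1/4]$ and set
\[
  \tau=\frac{CH}{\gamma\epsilon^2},\qquad
  n=\Big\lceil\frac{CB^6\tau\log(B/\beta)}{p\epsilon^2}\Big\rceil,\qquad
  t_0=\Big(\frac{CB^2\tau}{\epsilon}\Big)^2 .
\]
Then the expected number of steps in Algorithm \ref{alg} is
\begin{equation}\label{eq:total}
  O\Big(\frac{B^7H^2\log^2(B/\beta)}{p\,\gamma^2\epsilon^6}\Big),
\end{equation}
and with probability at least $1-\beta$ all of the following hold.
\begin{enumerate}
\item[(i)] $|\hat w_u/w_u-1|\le\epsilon$ for every bin $u$.
\item[(ii)] For every distribution $\alpha$ on $D$ with $d\alpha/d\mu\le M$,
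\[
  \sup_{t\ge t_0}\big\|\alpha P_t-\alpha R\,\Pi\, e^{t\hat G}\big\|\le\epsilon .
\]
\item[(iii)] For every bin $u\in D$,
$\ \sup_{t\ge t_0}\|\mu^uP_t-e^{t\hat G}(u,\cdot)\|\le\epsilon$.
\end{enumerate}
\end{theorem}

Part (i) is the familiar guarantee of stratified sampling, and parts (ii) and (iii) are
the new content. To sample from $\alpha P_t$ when $t\ge t_0$, we run the true process
for an exponential time with mean $\tau$, advance its bin by $e^{t\hat G}$, and draw a
local sample from the final bin. When $t<t_0$, we simulate directly, which stays within
the budget \eqref{eq:total}. The number of simulation steps is therefore bounded
uniformly in $t$. The only remaining dependence on $t$ is in the matrix exponential,
which takes $\mathrm{poly}(B,\log(t/\epsilon))$ operations by repeated squaring.

The theorem also gives the quantities that WE is designed to estimate. Suppose
$S\ne\emptyset$, and define
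\[
  O_u=\int_0^\infty(\mu^uP_t)|_D\,dt,\qquad m_u=O_u(D)=\E_{\mu^u}[T_S],\qquad
  m_*=\max_{u\in D}m_u .
\]
Then $O_u/m_u$ is the steady state of the source--sink process that restarts from
$\mu^u$ on reaching $S$, and $1/m_u$ is its flux into $S$. Let $\hat O_u$ and
$\hat m_u$ be the same quantities for the generator $\hat G$.

\begin{corollary}\label{cor:mfpt}
On the event in Theorem \ref{thm:main}, the following hold for every $u\in D$.
\begin{enumerate}
\item[(i)] The model gives $\Prob_{\mu^u}\{T_S\le t\}$ for all $t\ge t_0$, and the
probability of reaching each sink first, with error at most $\epsilon$.
\item[(ii)] If $m_*\ge t_0/\epsilon$, then
$\ |\hat m_u-m_u|\le\|\hat O_u-O_u\|=O\big(\epsilon\log(1/\epsilon)\big)\,m_*$.
\end{enumerate}
\end{corollary}

Thus, for any source whose MFPT is within a polynomial factor of the largest one, we
obtain the MFPT to small relative error and the source--sink steady state in total
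variation, at polynomial cost. This holds however many intermediate states there are
and however long they live. If $m_*<t_0/\epsilon$, direct simulation already has
polynomial cost.

\subsection{Limits of splitting and of forward simulation}

The first lower bound is a direct consequence of unbiasedness.

\begin{proposition}\label{prop:split}
Let $0<\mu(A)\le1/2$ and $\varphi=\Prob\{Z_1\notin A\mid Z_0\in A\}$. Start any
splitting method, in the sense of \cite[Algorithm 2.1]{WAS}, from
$\mu(\,\cdot\mid A)$, with any number of particles. After $T$ steps, its time-averaged
estimate of $\mu(A^c)\ge1/2$ exceeds $1/4$ with probability at most $4T\varphi$.
\end{proposition}

Assumptions \ref{ass} allow $\varphi$ to be exponentially small in $B$, so Theorem
\ref{thm:main} is an exponential improvement over all such methods. The second lower
bound shows that (A1) cannot be dropped.

\begin{proposition}\label{prop:nonrev}
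For every large $L$, there are two kernels on the same states and the same $L+1$ bins
that satisfy (A2)--(A4) with $\gamma=1/8$, $p=1/10$, and $\log M=O(L)$, and that have
the following property. Consider the probability of reaching the last bin by time $4^L$
from a specified state. Any algorithm that estimates this probability within $1/4$,
with confidence $3/4$ for both kernels, uses at least $2^{L-1}$ steps in expectation
for one of them. This holds even if it can request steps from arbitrary states.
\end{proposition}

\section{The bias and sampling error of the coarse model}\label{sec:error}

We now state the three results that combine to prove Theorem \ref{thm:main}.
Assumptions \ref{ass} are in force throughout.

\subsection{Bias of the coarse model}

With infinite data, Algorithm \ref{alg} would return the generator $G$ that acts on bin
functions by
\[
  G\phi=\tau^{-1}(\Pi R-I)\phi .
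\]
Its jump rates are $G(u,v)=\mu^uR(v)/\tau$, so the total rate out of any bin is at most
$1/\tau$. For $u\in D$ and $v\neq u$, the corresponding flux is
\begin{equation}\label{eq:F}
  F(u,v)=w_uG(u,v)=\tau^{-1}\E\big[J_{uv}(\mathbf U)\big]
  =\tau^{-1}\E\big[I_{uv}(\mathbf U)\big],
\end{equation}
where $\mathbf U$ is the sequence of bins of $Z_0,\dots,Z_{N_\tau}$. The last equality
holds because (A1) makes $\mathbf U$ invariant in law under reversal. In particular,
$F(u,v)=F(v,u)$ for $u,v\in D$.

\begin{theorem}\label{thm:bias}
For every $\tau\ge1$, every $t>0$, and every distribution $\alpha$ on $D$ with
$d\alpha/d\mu\le M$,
\[
  \big\|\alpha P_t-\alpha R\,\Pi\,e^{tG}\big\|
  \le 35\sqrt{\frac{H}{\gamma\tau}}+\frac{14B^2\tau}{\sqrt t}.
\]
\end{theorem}

The second term reflects that a lagged model cannot resolve short times. The first term
does not grow with $t$, and it depends on the number of bins only logarithmically.

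\subsection{Sampling error of the coarse model}

The fluxes $F(u,v)$ range over many orders of magnitude, and we cannot hope to estimate
each one with small relative error. The right scale for the error is given by an
electrical network. Give each unordered pair $\{u,v\}$ that meets $D$ the conductance
$F(u,v)$, and merge all sinks into one node. All sums over $\{u,v\}$ below run over
these pairs. The effective resistance is
\[
  r(u,v)=\sup_\phi\frac{(\phi_u-\phi_v)^2}{\cE_F(\phi)},\qquad
  \cE_F(\phi)=\sum_{\{u,v\}}F(u,v)(\phi_u-\phi_v)^2,
\]
where $\phi$ ranges over nonconstant bin functions that vanish on $S$. We show in
Section \ref{sec:sampling} that the network is connected. Foster's theorem \cite{LP}
says that $\sum Fr$ is the number of nodes minus one, so
\begin{equation}\label{eq:foster}
  \sum_{\{u,v\}}F(u,v)\,r(u,v)\le B .
\end{equation}

\begin{theorem}\label{thm:stable}
Let $\hat G(u,v)=\hat F(u,v)/\hat w_u$ be the rates of a generator with absorbing
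sinks, where $\hat F$ is symmetric on $D$ and $|\hat w_u/w_u-1|\le\eta$ for all $u$.
Then every probability vector $\nu$ satisfies
\[
  \sup_{t\ge0}\big\|\nu e^{tG}-\nu e^{t\hat G}\big\|\le 2B\Delta+2(B^2+1)\eta,
  \qquad \Delta=\sum_{\{u,v\}}|\hat F(u,v)-F(u,v)|\,r(u,v).
\]
\end{theorem}

The shooting method is designed to make $\Delta$ small. A sequence that crosses a high
barrier connects bins with a large resistance, but it receives a correspondingly small
weight.

\begin{lemma}\label{lem:shoot}
Suppose the local samples are exact. Let $W$ and $\tilde F$ be defined like $\hat W$
and $\hat F$, with the exact weights $w$ in place of $\hat w$. Then
$\E\tilde F(u,v)=F(u,v)$. Moreover, almost every sampled sequence with
$I_{uv}(\bu)>0$ satisfies
\[
  W(\bu)\,r(u,v)\le 4B\tau/p .
\]
\end{lemma}

\section{Mathematical proofs}\label{sec:proofs}

Throughout this section, $\theta=1/\tau\le1$ and
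$\lambda=\gamma p/(7BM)=Me^{-H}$. We regard a function on the stopped state space as a
function on the original space that is constant on each sink bin. For any
$g\in L^2(\mu)$, we write $\Pi g$ for its bin averages. We will use the elementary
bound
\begin{equation}\label{eq:tri}
  \cE(g')\le2\cE(g)+2\cE(g'-g)\le2\cE(g)+4\|g'-g\|_2^2 .
\end{equation}

\subsection{Basic estimates}

\begin{lemma}\label{lem:basic}
Let $g\in L^2(\mu)$, let $\phi$ be a bin function, and let $f$ be bounded.
\begin{enumerate}
\item[(i)] $\|g-\Pi g\|_2^2\le\cE(g)/\gamma$.
\item[(ii)] If a walk in the neighbor graph joins $u$ to $v$ and visits only bins of
weight at least $b$, then $(\phi_u-\phi_v)^2\le B\,\cE(\phi)/(pb)$.
\item[(iii)] If $g$ has mean zero or vanishes on some bin, then
$\lambda\|g\|_2^2\le\cE(g)$.
\item[(iv)] $\|\cL P_tf\|\le t^{-1/2}\|f\|$ and
$\|(R-I)P_tf\|\le\tau t^{-1/2}\|f\|$.
\end{enumerate}
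\end{lemma}

\begin{proof}
Part (i) is the sum of (A2) over the bins. For (ii), erase the loops from the walk.
Each of the fewer than $B$ remaining edges $\{u',v'\}$ contributes at least
$pb(\phi_{u'}-\phi_{v'})^2$ to $\cE(\phi)$, and we apply Cauchy--Schwarz.

For (iii), take $\phi=\Pi g$. By \eqref{eq:tri} and (i),
$\cE(\phi)\le6\cE(g)/\gamma$. Zero lies between the smallest and largest values of
$\phi$, so (ii) with $b=1/M$ gives $\|\phi\|_2^2\le6BM\cE(g)/(\gamma p)$. Adding (i)
proves the claim.

For (iv), $P_t$ is a mixture of Markov kernels with Poisson weights
$\pi_t(k)=e^{-t}t^k/k!$, and
$\sum_k|\partial_t\pi_t(k)|=\sum_k\pi_t(k)|k/t-1|\le t^{-1/2}$. The second bound
follows from $R-I=\tau R\cL$.
\end{proof}

Let $G_D$ be the block of $G$ indexed by $D$. It is self-adjoint with respect to the
weights $w_u$, so any linear combination of the entries of $e^{sG_D}$ is a combination
of at most $B$ real exponentials in $s$. By Rolle's theorem, such a function vanishes
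identically or has at most $B-1$ zeros. Hence,
\begin{equation}\label{eq:signs}
  \text{it has constant sign on each of at most $B$ intervals covering $[0,\infty)$.}
\end{equation}

\begin{lemma}\label{lem:regular}
For a bin function $0\le\phi\le1$, the function $\sigma(s)=\|Ge^{sG}\phi\|$ satisfies
\[
  \sigma(t)\le\frac{B^2}{t},\qquad
  \int_0^t s^{-1/2}\sigma(t-s)\,ds\le\frac{5B^2}{\sqrt t}.
\]
\end{lemma}

\begin{proof}
The function $s\mapsto e^{sG}\phi(u)$ takes values in $[0,1]$. Its derivative is zero
for $u\in S$, and it is an entry of $e^{sG_D}(G\phi)|_D$ for $u\in D$. By
\eqref{eq:signs}, the total variation in $s$ is at most $B$. Summing over $u$ gives
$\int_0^\infty\sigma\le B^2$. Since $e^{sG}$ is a contraction, $\sigma$ is
nonincreasing, which gives the first bound. Splitting the integral at $t/2$ bounds it
by $(2B^2/t)\sqrt{2t}+B^2\sqrt{2/t}\le5B^2/\sqrt t$.
\end{proof}

\subsection{Bias}

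Let $\alpha_s=\alpha P_s$. Let $\rho_s$ be the density of $\alpha_s|_D$ with respect to
$\mu$, extended by zero to the sinks. Then $0\le\rho_s\le M$, and
$\partial_s\rho_s=(K^*-I)\rho_s$ on $D$. We measure the distance from local equilibrium
by
\[
  d_s=\|a_s-\Pi a_s\|_2^2,\qquad a_s=\sqrt{\rho_s+\kappa},\qquad
  \kappa=\lambda/H\le1 .
\]

\begin{lemma}\label{lem:entropy}
We have
\begin{equation}\label{eq:budget}
  \int_0^\infty d_s\,ds\le\frac H\gamma,\qquad
  \int_{1/\kappa}^\infty\|\rho_s-\Pi\rho_s\|_2\,ds\le1 .
\end{equation}
Moreover, every function $0\le f\le1$ satisfies
\begin{equation}\label{eq:cov}
  |\alpha_s(f-\Pi f)|\le d_s+2\sqrt{d_s}\,
  \Big(\sum_{u\in D}\big(\alpha_s(u)+\kappa w_u\big)\Var_{\mu^u}[f]\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use the standard entropy dissipation inequality \cite{DSC}, shifted so that the
sinks contribute no boundary term. Let $\Phi(x)=(x+\kappa)\log(1+x/\kappa)-x\ge0$, so
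$\Phi'(x)=\log(1+x/\kappa)$ vanishes at zero. Put $Y_i=\rho_s(Z_i)$. Since $Y_0$ and
$Y_1$ have the same law,
\begin{align*}
  \frac{d}{ds}\mu(\Phi(\rho_s))
  &=\E\big[\Phi'(Y_1)(Y_0-Y_1)\big]\\
  &=-\E\big[\Phi(Y_0)-\Phi(Y_1)-\Phi'(Y_1)(Y_0-Y_1)\big]\le-2\cE(a_s).
\end{align*}
The last step is the inequality $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ with
$x=Y_0+\kappa$ and $y=Y_1+\kappa$. Because $\Phi(x)\le x\Phi'(x)$, we have
$\mu(\Phi(\rho_0))\le\log(1+M/\kappa)=\log(1+He^H)\le2H$. Lemma \ref{lem:basic}(i) now
gives the first bound in \eqref{eq:budget}.

Next, let $c=1$ if $S=\emptyset$ and $c=0$ otherwise. Then
$\frac{d}{ds}\|\rho_s-c\|_2^2=-2\cE(\rho_s)$, so Lemma \ref{lem:basic}(iii) gives
$\|\rho_s-\Pi\rho_s\|_2\le\|\rho_s-c\|_2\le Me^{-\lambda s}$. The integral from
$1/\kappa=H/\lambda$ to infinity is at most $Me^{-H}/\lambda=1$.

Lastly, $f-\Pi f$ vanishes on the sinks and has mean zero on each bin. Therefore,
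\[
  \alpha_s(f-\Pi f)=\mu\big(a_s^2(f-\Pi f)\big)
  =\mu\big((a_s-\Pi a_s)^2(f-\Pi f)\big)
   +2\mu\big((a_s-\Pi a_s)(\Pi a_s)(f-\Pi f)\big).
\]
The first term is at most $d_s$ in absolute value. For the second, we apply
Cauchy--Schwarz and use $w_u\,\mu^u(a_s)^2\le\alpha_s(u)+\kappa w_u$ for $u\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
Set $\delta=\sqrt{H/(\gamma\tau)}$ and $\omega=B^2\tau/\sqrt t$. We may assume
$\delta,\omega\le1$, since the norm in question is at most $2$. Note that
$\theta\le\delta^2$. For a bin function $\chi$, define
\[
  \Gamma\chi(u)=\sum_vG(u,v)(\chi_v-\chi_u)^2=(G\chi^2-2\chi G\chi)(u).
\]

\emph{Step 1.} We compare the two evolutions using the test function $R\chi$. The
identity $\cL R\chi=\theta(R-I)\chi=G\chi+\theta(I-\Pi)R\chi$ shows that any
differentiable path of bin functions $\chi_s$ satisfies
\begin{equation}\label{eq:ito}
  \frac{d}{ds}\alpha_s(R\chi_s)=\alpha_s(\dot\chi_s+G\chi_s)
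  +\alpha_s\big((R-I)\dot\chi_s\big)+\theta\,\alpha_s\big((I-\Pi)R\chi_s\big).
\end{equation}
By Lemma \ref{lem:basic}(iv), the second term is at most
$\tau s^{-1/2}\|\dot\chi_s\|$ in absolute value.

\emph{Step 2.} We bound the third term, assuming $0\le\chi_s\le1$. By Jensen's
inequality,
\[
  \theta\Var_{\mu^u}[R\chi]\le\theta\,\mu^uR\big((\chi-\chi_u)^2\big)
  =\Gamma\chi(u)\le\theta .
\]
Hence \eqref{eq:cov} gives
\[
  \theta\big|\alpha_s\big((I-\Pi)R\chi_s\big)\big|
  \le\theta d_s+2\sqrt{\theta d_s}\,\sqrt{\alpha_s(\Gamma\chi_s)+\kappa\theta}.
\]
We use this bound for $s\le1/\kappa$. For $s>1/\kappa$, we instead use the bound
$\theta\|\rho_s-\Pi\rho_s\|_2$. By \eqref{eq:budget} and Cauchy--Schwarz in $s$,
\begin{equation}\label{eq:third}
  \int_0^t\theta\big|\alpha_s\big((I-\Pi)R\chi_s\big)\big|\,ds
  \le2\delta^2+2\delta\Big(1+\int_0^t\alpha_s(\Gamma\chi_s)\,ds\Big)^{1/2}.
\end{equation}

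\emph{Step 3.} We show that the remaining integral stays bounded as $t$ grows. Fix a
bin function $0\le\phi\le1$, and set
\[
  \psi_s=e^{(t-s)G}\phi,\qquad Q=\int_0^t\alpha_s(\Gamma\psi_s)\,ds<\infty .
\]
For $\chi_s=\psi_s^2$, we have $\dot\chi_s+G\chi_s=\Gamma\psi_s$, along with
$\|\dot\chi_s\|\le2\sigma(t-s)$ and $\Gamma\chi_s\le4\Gamma\psi_s$. Integrating
\eqref{eq:ito} and using Lemma \ref{lem:regular} and \eqref{eq:third}, we find
\[
  Q\le1+10\omega+2\delta^2+2\delta\sqrt{1+4Q}\le13+2\sqrt{1+4Q}.
\]
It follows that $Q\le38$.

\emph{Step 4.} We now take $\chi_s=\psi_s$, which makes the first term in
\eqref{eq:ito} vanish. Then
\[
  \big|\alpha_t(R\phi)-\alpha(Re^{tG}\phi)\big|
  \le5\omega+2\delta^2+2\delta\sqrt{39}\le5\omega+15\delta .
\]
Also $|\alpha_t(R\phi)-\alpha_t(\phi)|\le\omega$ by Lemma \ref{lem:basic}(iv). Taking
the supremum over $\phi$ gives
\[
  \|\alpha_t\Pi-\alpha R\,\Pi\,e^{tG}\|\le12\omega+30\delta .
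\]

\emph{Step 5.} It remains to compare $\alpha_t$ with $\alpha_t\Pi$. By
\eqref{eq:budget}, some $s\in[t,t+\tau]$ has $d_s\le\delta^2$. Since
$\Var_{\mu^u}[f]\le1/4$ for $0\le f\le1$, inequality \eqref{eq:cov} gives
$\|\alpha_s-\alpha_s\Pi\|\le2\delta^2+2\delta\sqrt{1+\kappa}\le5\delta$. Lemma
\ref{lem:basic}(iv) gives $\|\alpha_s-\alpha_t\|\le\omega$. Hence
$\|\alpha_t-\alpha_t\Pi\|\le5\delta+2\omega$, and adding Step 4 completes the proof.
\end{proof}

\subsection{Sampling error}\label{sec:sampling}

We first compare the network with the original Dirichlet form. Let $\phi$ be a bin
function that vanishes on $S$, and let $g=R\phi$. Then $g$ vanishes on $S$, and
$\theta(\phi-g)=(I-K)g$ on $D$. Therefore,
\[
  \cE_F(\phi)=-\mu(\phi\,G\phi)=\theta\,\mu\big(\phi(\phi-g)\big)
  =\theta\|\phi-g\|_2^2+\cE(g).
\]
Together with \eqref{eq:tri}, this gives
\begin{equation}\label{eq:compare}
  \cE(\phi)\le4\tau\,\cE_F(\phi).
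\end{equation}
In particular, the network is connected.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $\nu_s=\nu e^{sG}$. In this proof, set $\rho_s(u)=\nu_s(u)/w_u$ for $u\in D$ and
$\rho_s(v)=0$ for $v\in S$. By the symmetry of $F$, every bin function $\psi$ satisfies
\begin{equation}\label{eq:current}
  \nu_s(G\psi)=-\sum_{\{u,v\}}F(u,v)\big(\rho_s(u)-\rho_s(v)\big)(\psi_u-\psi_v).
\end{equation}
Fix a pair $\{u,v\}$. Let $\phi$ be the voltage when a unit current flows from $u$ to
$v$, normalized to vanish on $S$. By the maximum principle,
$\max\phi-\min\phi=r(u,v)$. By Kirchhoff's law, \eqref{eq:current} with $\psi=\phi$
reads
\[
  \frac{d}{ds}\nu_s(\phi)=-\big(\rho_s(u)-\rho_s(v)\big).
\]
Thus the integral of $\rho_s(u)-\rho_s(v)$ over any time interval is at most $r(u,v)$
in absolute value. By \eqref{eq:signs},
\begin{equation}\label{eq:L1}
  \int_0^\infty|\rho_s(u)-\rho_s(v)|\,ds\le B\,r(u,v).
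\end{equation}
Combining \eqref{eq:current}, \eqref{eq:L1}, and \eqref{eq:foster} gives
$\int_0^\infty\|\nu_sG\|\,ds\le2B^2$.

Now define $\nu_s'(u)=\hat w_u\rho_s(u)$ on $D$ and $\nu'_s=\nu_s$ on $S$. Then
$\|\nu'_s-\nu_s\|\le\eta$ and $\|\dot\nu'_s-\nu_sG\|\le\eta\|\nu_sG\|$. Moreover,
$\nu'_s(\hat G\psi)$ is given by \eqref{eq:current} with $\hat F$ in place of $F$. So
\eqref{eq:L1} yields $\int_0^\infty\|\nu'_s\hat G-\nu_sG\|\,ds\le2B\Delta$. By
Duhamel's formula,
\[
  \|\nu'_t-\nu'_0e^{t\hat G}\|\le\int_0^t\|\dot\nu'_s-\nu'_s\hat G\|\,ds
  \le2B^2\eta+2B\Delta .
\]
Replacing $\nu'$ by $\nu$ at the two endpoints adds at most $2\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shoot}]
Given $Z_j=x$, the past and future of the stationary chain are independent. By (A1),
the bins of the past have the law of the bins of a forward trajectory from $\bar x$.
Hence a shot from bin $z$ produces the sequence $\bu=(u_0,\dots,u_k)$ with probability
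\[
  \sum_{j:\,u_j=z}q^2(1-q)^k\,\frac{\Prob\{Z_0\in u_0,\dots,Z_k\in u_k\}}{w_z}.
\]
The sum of these probabilities over $z$ is $q\Prob\{\mathbf U=\bu\}/W(\bu)$. Therefore,
\[
  \E\tilde F(u,v)=(1+\theta)\,q\,\E[I_{uv}(\mathbf U)]
  =\theta\E[I_{uv}(\mathbf U)]=F(u,v).
\]
If $I_{uv}(\bu)>0$, then by (A3) the sequence contains a walk in the neighbor graph
that joins $u$ and $v$. Every bin in the sequence has weight at least $W(\bu)$. Lemma
\ref{lem:basic}(ii) and \eqref{eq:compare} then give $r(u,v)\le4B\tau/(pW(\bu))$.
\end{proof}

\subsection{The main theorem and first passage times}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell=\log(4B^2/\beta)=O(\log(B/\beta))$.

\emph{Local samples.} The restricted chain in Algorithm \ref{alg} is reversible with
respect to $\mu^u$, and it has spectral gap at least $\gamma$ by (A2). After time $s$,
its law is within $Me^{-\gamma s}$ of $\mu^u$ in total variation norm. We can therefore
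couple all $2nB$ local samples with exact independent samples, with failure probability
at most $\beta/4$. From now on, we treat the samples as exact.

\emph{Weights.} By (A1), $w_u\,\mu^uK(v)=w_v\,\mu^vK(u)$. By (A3) and the Chernoff
bound, the fewer than $2B$ fractions $\hat K(u,v)$ on the spanning tree all have
relative error at most $\sqrt{3\ell/(np)}$, except with probability
$4Be^{-\ell}\le\beta/2$. Multiplying along tree paths and normalizing, we obtain
\[
  \eta:=\max_u|\hat w_u/w_u-1|=O\big(B\sqrt{\ell/(np)}\big)
  =O\big(C^{-1/2}\epsilon/B^2\big).
\]

\emph{Fluxes.} By Lemma \ref{lem:shoot}, $\tilde F(u,v)r(u,v)$ is a sum of independent
terms in $[0,b]$, where $b=8B\tau/(pn)$. Its mean is $F(u,v)r(u,v)$, so its variance is
at most $bF(u,v)r(u,v)$. There are at most $B^2/2$ pairs. By Bernstein's inequality,
except with probability $B^2e^{-\ell}=\beta/4$, all of them satisfy
\[
  |\tilde F-F|\,r\le\sqrt{2b\ell\,Fr}+b\ell .
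\]
Since $b\ell=O(\epsilon^2/(CB^5))$, Cauchy--Schwarz and \eqref{eq:foster} give
\[
  \tilde\Delta:=\sum_{\{u,v\}}|\tilde F-F|\,r\le\sqrt{B^3b\ell}+B^2b\ell
  =O\big(C^{-1/2}\epsilon/B\big).
\]
Also $|\hat W/W-1|\le\eta$, so $|\hat F-\tilde F|\le\eta\tilde F$. Hence
$\Delta\le\tilde\Delta+\eta(B+\tilde\Delta)=O(C^{-1/2}\epsilon/B)$.

\emph{Accuracy.} The bound in Theorem \ref{thm:stable} is now $O(C^{-1/2}\epsilon)$,
and so is the bound in Theorem \ref{thm:bias} for $t\ge t_0$. This proves (i) and (ii)
once $C$ is large. For (iii), note that $d\mu^u/d\mu\le M$ and that $\mu^uR\,\Pi$ is
row $u$ of $I+\tau G$. By Lemma \ref{lem:regular},
\[
  \|\mu^uR\,\Pi\,e^{tG}-e^{tG}(u,\cdot)\|\le2B^2\tau/t=O(\epsilon/C),
\]
and the same two theorems give (iii).

\emph{Cost.} Each local sample takes
$\gamma^{-1}\log(4nBM/\beta)=O(\tau\log(1/\beta))$ expected steps, and each shot takes
$2\tau$. The total is $O(nB\tau\log(1/\beta))$, which is bounded by \eqref{eq:total}.
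\end{proof}

\begin{remark}\label{rem:jumps}
The requirement that $\mu^uK(v)=0$ for non-neighbors was used only in Lemma
\ref{lem:shoot}. Suppose instead that a stationary step joins two non-neighboring bins
with probability at most $\zeta\min_uw_u$, and discard the sequences that contain such
a step. This lowers $\sum\E\tilde F$ by at most
$\theta\E[N_\tau]\,\zeta\min_uw_u=\zeta\min_uw_u$. Since $r\le4B\tau/(p\min_uw_u)$, it
adds at most $4B\tau\zeta/p$ to $\tilde\Delta$. Theorem \ref{thm:main} therefore
remains valid when $\zeta\le\epsilon p/(CB^2\tau)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:mfpt}]
Part (i) follows from Theorem \ref{thm:main}(iii), including its limit as $t\to\infty$.
For part (ii), we need to control the tails of the two passage times.

Let $m(x)=\E_x[T_S]$. By Lemma \ref{lem:basic}(iii), the killed semigroup decays
exponentially in $L^2(\mu)$. Hence $m\in L^2(\mu)$, and $(I-K)m=1$ on $D$. For
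$a\ge2m_*$, set $g=(m-a)_+$ and $f(a)=\mu(g^2)$. Wherever $g>0$, we have
$g-Kg\le m-Km=1$, so $\cE(g)\le\mu(g)$. By Markov's inequality, $g$ vanishes on at
least half of each bin, so $\|\Pi g\|_2^2\le f(a)/2$. Lemma \ref{lem:basic}(i) then
gives
\[
  f(a)\le2\|g-\Pi g\|_2^2\le2\mu(g)/\gamma .
\]
Since $\mu(g)\le\sqrt{f(a)}$ and $f'(a)=-2\mu(g)$, we deduce that $f\le4/\gamma^2$ and
$f'\le-\gamma f$ on $[2m_*,\infty)$. Using $m_*\ge\tau\ge2H/\gamma$, we obtain
\[
  \mu\big((m-3m_*)_+\big)\le\sqrt{f(3m_*)}\le2\gamma^{-1}e^{-\gamma m_*/2}\le1/M .
\]
Now let $y(t)=\int_t^\infty\Prob_{\mu^u}\{T_S>s\}\,ds=\mu^uP_t(m)$. The density of
$\mu^uP_t$ on $D$ is at most $M$, so
\[
  y(t)\le3m_*\Prob_{\mu^u}\{T_S>t\}+1=-3m_*y'(t)+1 .
\]
Therefore $y(t)\le1+m_*e^{-t/(3m_*)}$.

For the model, Markov's inequality and Theorem \ref{thm:main}(iii) show that the
probability of surviving until time $4m_*$ is at most $1/4+\epsilon\le1/2$ from every
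bin. By the Markov property, the model's analogue of $y(t)$ is
$O(m_*2^{-t/(4m_*)})$.

Lastly, split the integral defining $\hat O_u-O_u$ at $t_0$ and at
$t_1=6m_*\log(1/\epsilon)$. The three parts have norms at most
$2t_0\le2\epsilon m_*$, $\epsilon t_1$, and $O(\epsilon m_*)$, respectively.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition \ref{prop:split}]
By \cite[Lemma 4.1]{WAS}, the weighted particles at step $t$ have mean measure
$\mu_0K^t$, where $\mu_0$ is the initial distribution. With $\mu_0=\mu(\,\cdot\mid A)$,
stationarity gives
\[
  \mu_0K^t(A^c)\le\frac{1}{\mu(A)}\sum_{s<t}\Prob\{Z_s\in A,\,Z_{s+1}\notin A\}
  =t\varphi .
\]
The time-averaged estimate is thus nonnegative with mean at most $T\varphi$, and
Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonrev}]
The states are $(u,i)$ with $0\le u\le L$ and $i\in\{0,1\}$, and $u$ is the bin. From
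$(u,0)$, the chain moves to $(u+1,0)$ with probability $1/10$ and to $(u-1,0)$ with
probability $8/10$. From $(u,1)$, it moves to $(u+1,1)$ with probability $3/4$ and to
$(u,0)$ with probability $1/4$. In addition, it moves from $(0,0)$ to $(0,1)$ with
probability $\zeta$. Moves out of range are suppressed, and the chain holds with the
remaining probability. The two kernels have $\zeta=2^{-L}$ and $\zeta=16^{-L}$.

We first check the assumptions. The move from $(u,1)$ to $(u,0)$ gives (A2) with
$\gamma=1/8$, because $w_u\Var_{\mu^u}[g]\le\mu(u,1)|g(u,1)-g(u,0)|^2$. Stationarity
gives $\mu(u,0)\ge\mu(u,1)/4$, so $(u,0)$ carries at least a fifth of its bin, and (A3)
holds with $p=1/10$. Any two states are joined by a path of probability $e^{-O(L)}$, so
$\min\mu\ge e^{-O(L)}$, which gives (A4).

Start the process at $(0,0)$. The mean time to reach $(0,0)$ from any state is $O(L)$.
If $\zeta=2^{-L}$, each step from $(0,0)$ begins a direct run to bin $L$ with
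probability $\zeta(3/4)^L=(3/8)^L$. The mean passage time is then
$O(L(8/3)^L)=o(4^L)$, and the probability of arriving by time $4^L$ tends to one. If
$\zeta=16^{-L}$, the gambler's ruin formula shows that each step from $(0,0)$ leads to
bin $L$ before a return to $(0,0)$ with probability at most $16^{-L}+8^{-L}$. The
probability of arriving by time $4^L$ then tends to zero.

A correct algorithm must therefore distinguish the two kernels with advantage at least
$1/2$. However, we can couple its two runs so that each requested step causes a first
disagreement with probability at most $2^{-L}$. Hence the expected number of steps is
at least $2^{L-1}$.
\end{proof}

\section{Examples}\label{sec:examples}

We now verify the assumptions in two high-dimensional settings. In both, the chain is
reversible and the sequence of bins is generally not Markovian.

\subsection{Systems with a few slow coordinates}

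Consider states $(y,\xi)$, where $y\in[0,1]^k$ and $\xi$ lies in a space of any
dimension. Let $\mu$ have density proportional to $e^{-U(y,\xi)}$ with respect to
Lebesgue measure in $y$ and any reference measure in $\xi$. Suppose that
\[
  |U(y,\xi)-U(y',\xi)|\le\Lambda\|y-y'\|_\infty
\]
for an integer $\Lambda\ge2$. With probability $1/2$, the kernel $K$ makes a Metropolis
step in $y$, with a proposal uniform on $y+[-1/\Lambda,1/\Lambda]^k$. Otherwise, it
updates $\xi$ by any kernel that is reversible for $\mu(d\xi\mid y)$ with spectral gap
at least $\gamma_0$. The bins are the $B=\Lambda^k$ cubes of side $1/\Lambda$ in $y$,
and cubes that touch are neighbors.

Within a bin, $U$ varies by at most one as a function of $y$. So $\mu^u$ has a density
between $e^{-2}$ and $e^2$ with respect to a product measure. The Efron--Stein
inequality for that product measure transfers to
\[
  \Var_{\mu^u}[g]\le e^4\,\E_{\mu^u}\big[\Var[g\mid y]+\Var[g\mid\xi]\big],
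\]
because each variance is a minimal squared distance to a subspace. The first term is
controlled by the $\xi$ update. The second is controlled by the Metropolis step, whose
density on the bin is at least $e^{-2}2^{-k}$ times that of $\mu^u(dy\mid\xi)$. Next,
the marginal of $y$ under $\mu^u$ is at least $e^{-1}$ times the uniform distribution.
A proposal from a uniform point lands in a given neighboring cube with probability at
least $4^{-k}$, and it is accepted with probability at least $e^{-1}$. Thus (A2) and
(A3) hold with
\[
  \gamma=\tfrac12e^{-4}\min\{\gamma_0,\,e^{-2}2^{-k}\},\qquad
  p=\tfrac12e^{-2}4^{-k}.
\]
For fixed $k$, given starting points as in (A4), the cost of reaching any time is
polynomial in $\Lambda$, $1/\gamma_0$, $\log M$, and $1/\epsilon$. The barriers in $y$
can have any shape and heights of order $\Lambda$, so direct simulation can take
$e^{\Omega(\Lambda)}$ steps.

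\subsection{The random field Curie--Weiss model}

Represent a configuration of $N$ spins by its set $A\subseteq\{1,\dots,N\}$ of positive
spins, and let
\[
  \mu(A)\propto\exp\Big(V(|A|)+\sum_{i\in A}h_i\Big),\qquad
  |h_i|\le a,\quad|V(j+1)-V(j)|\le a .
\]
A quadratic $V$ gives the Curie--Weiss model at any fixed temperature, with arbitrary
bounded fields. Its low-temperature dynamics has exponentially long transition times,
whose asymptotics as $N\to\infty$ were found in \cite{BBI}. Let $K$ be the single-site
Metropolis kernel. For simplicity, take $N\ge3$ odd, and let each bin consist of two
levels $|A|\in\{j,j+1\}$ with $j$ even. Below, $c$ and $c'$ are positive constants that
depend only on $a$.

Every proposed flip is accepted with probability at least $e^{-2a}$. By detailed
balance, each level carries at least a fraction $c/N$ of its bin. So (A3) holds with
$p=c/N^2$, and (A4) holds with $\log M\le c'N$.

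To check (A2), draw $A$ from $\mu$ conditioned on $|A|=j+1$, delete a uniformly chosen
element to obtain $A'$, and let $\mathsf e=\E|g(A)-g(A')|^2$. The law of $A$ is
strongly log-concave, so its down-up walk has spectral gap at least $1/(j+1)$
\cite[Theorem 1.1]{ALOV}. This means that
\[
  \Var[g(A)]\le(j+1)\E\Var[g(A)\mid A']\le(j+1)\,\mathsf e .
\]
It follows that $\E|g(A')-\E g(A)|^2\le4(j+1)\mathsf e$. The law of $A'$ is within a
factor $e^{2a}$ of $\mu$ conditioned on level $j$. Therefore
$\Var_{\mu^u}[g]\le c'(j+1)\mathsf e$. Meanwhile, the right side of (A2) is at least
$c\,w_u(j+1)\mathsf e/N^2$. Thus (A2) holds with $\gamma=c/N^2$, after adjusting $c$.

By Theorem \ref{thm:main}, we can sample the configuration at any time $t\ge1$, from
any initial configuration and with total variation error $\epsilon$, in time
$\mathrm{poly}(N,1/\epsilon,\log t)$ for fixed $a$.

\section{Conclusion}\label{sec:conclusion}

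Splitting can reduce the variance of rare event estimates, but it inherits the
relaxation time of the underlying chain. We have shown how to remove this second cost:
\begin{enumerate}
\item With rapidly mixing, overlapping bins and time-reversal symmetry, polynomially
many simulation steps determine the dynamics at every time, including first passage
times.
\item The bias and sampling error of the resulting Markov state model do not accumulate
over time.
\item Splitting alone cannot achieve this guarantee, and no black-box method can
achieve it for general nonreversible chains.
\end{enumerate}

Several questions remain. The exponents in \eqref{eq:total} have not been optimized,
and the parameter values in Theorem \ref{thm:main} are too large for direct use. We
have not tested the method numerically. Our committor bounds are additive and our MFPT
bounds are relative to the largest MFPT, so they do not resolve the exponentially small
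committor values that are accessible when each state is its own bin \cite{CW}. The bins
must also be supplied by the user. Lastly, our theorem concerns Algorithm \ref{alg}
alone. It would be valuable to prove similar guarantees for the iterative reweighting
schemes used in practice \cite{BZZ,WBD,AWZ}, and to find conditions that replace time
reversal for driven systems.

\end{document}
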